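\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\M{\mathbb{M}}
\def\HH{\mathfrak{H}}
\def\TT{\mathfrak{T}}
\def\ee{\mathcal{E}}
\def\kk{\mathcal{K}}
\def\cc{\mathcal{C}}
\def\oo{\mathcal{O}}
\def\mm{\mathcal{M}}
\def\rr{\mathcal{R}}
\def\xx{\mathbf{x}}
\def\dd{\mathrm{d}}
\def\ve{\varepsilon}
\def\wh{\widehat}
\def\Leb{\mathrm{Leb}}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}

\title{A direct proof of the spatial Markov property\\ of the Brownian half-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le Gall and Riera proved that the complement of a hull centered at a boundary
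point of the Brownian half-plane, with its intrinsic metric, is a Brownian
half-plane independent of the hull. We give a short proof of this theorem,
volume measures and boundary curves included, which does not go through the
Markov property of Brownian disks. We peel a half-planar quadrangulation, take a
limit of the inclusion map of the unexplored part, and identify this limit by the
Jordan curve theorem and a monotonicity argument. Neither asymptotics for the
peeling process nor distance estimates near the hull are needed.
\end{abstract}

\section{Introduction}

The Brownian half-plane describes the large-scale geometry of uniform
quadrangulations near a point of their boundary \cite{BMR,CC,GM}. The discrete
half-plane has an exact spatial Markov property: when faces are peeled off its
boundary, what is left has the law of the original map \cite{AC}. Le Gall and
Riera \cite{LR} showed that the same is true in the continuum, with hulls in place
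of faces. Their theorem underlies the continuous peeling explorations of
Mourichoux and Riera \cite{MR}. The purpose of this note is to give a short proof
of it.

We first describe the statement. Let $(\HH,D,V,\Lambda)$ be the Brownian
half-plane with its distance, volume measure and boundary curve, and let
$\xx=\Lambda(0)$. For $r>0$, let $U_r$ be the unbounded component of the set of
points at distance more than $r$ from $\xx$. The hull of radius $r$ is
$B_r^\bullet=\HH\setminus U_r$. Theorem \ref{th:peel} says that the intrinsic
metric $D_r$ of $U_r$ extends continuously to a metric on the closure $\HH_r$ of
$U_r$, and that $\HH_r$, with its volume measure and natural boundary curve, is a
Brownian half-plane. Theorem \ref{th:indep} says that this half-plane is
independent of the hull, which also carries a metric, a measure and a curve.
These are the two theorems of \cite[Section 3.2]{LR}.

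The only earlier proof that we know is the one in \cite{LR}. It transfers to the
half-plane the corresponding results for the Brownian disk
\cite[Theorems 22 and 23]{LRdisk}, and most of the work lies in these results.
They rest on a new representation of the disk by labeled trees, whose proof
requires asymptotics for the peeling of Boltzmann triangulations, Brownian snake
estimates to extend the intrinsic metric to the boundary, and a technical passage
to the limit.

We use none of this and work in the half-plane throughout. Peel the half-planar
quadrangulation up to a given distance from its root. The whole map and its
unexplored part have the same law, so that, along a subsequence, they converge
jointly to two Brownian half-planes $\HH$ and $\HH'$. The inclusion converges to a
$1$-Lipschitz map $\iota:\HH'\to\HH$, which is a local isometry away from a
segment $S$ of the boundary of $\HH'$. By connectedness, its range is $\HH_r$. Two
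things could still go wrong: $\iota$ could glue points of $S$ together, and
$\HH'$ could have shortcuts along $S$ that $D_r$ does not see. Both are ruled out
by soft arguments.
\begin{itemize}
\item Boundary length can be read from the volume of thin neighborhoods, which
$\iota$ preserves. Hence $\iota$ collapses no interval of $S$, and the Jordan curve
theorem then makes it injective.
\item The metric of $\HH'$ lies between $D_s$ and $D_r$ for every $s<r$. Since
$s\mapsto D_s$ is monotone, scaling shows that it has no jump at a fixed $r$.
\end{itemize}
In particular, the extension of $D_r$ to $\HH_r$ does not have to be constructed:
it is the metric of $\HH'$. The argument also shows that $\HH_r$ is independent of
the perimeter of the hull, and full independence then follows from the special
Markov property of the Brownian snake.

The results that we quote are listed in Section \ref{sec:preli}. The substantial
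ones are the scaling limit of Gwynne and Miller \cite{GM}, and the theorems of Le
Gall \cite{Repre} on the boundary measure and on the equivalence of the
constructions of $\HH$. None of them concerns hulls.

Several ideas come from earlier work. Deriving a continuous Markov property from
discrete peeling is the strategy of \cite{LRdisk}, and also of \cite{LMD} for the
Brownian annulus. Gwynne and Miller \cite{SAW} take subsequential limits of
inclusion maps in their study of glued half-planes. Our use of the Jordan curve
theorem is a variant of the argument of Miller and Sheffield \cite{MS} showing that
filled metric balls have simple boundaries. The construction of the boundary curve
in Lemma \ref{lem:curve} is that of \cite[Section 3.1]{LR}, and we prove it again
for completeness. Splitting a hull from its complement by the special Markov
property is standard, see for instance \cite{spine}.

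Section \ref{sec:preli} contains the preliminaries. Section \ref{sec:hulls} gives
three lemmas on continuous and discrete hulls, and the two theorems are proved in
Section \ref{sec:markov}.

\medskip
\noindent{\bf Main notation.}
\begin{itemize}\setlength{\itemsep}{-1mm}
\item $\TT$, $\ell$, $\ee$, $\Pi$: the tree coding $\HH$, its labels, its
exploration, its projection onto $\HH$ (Sect.~\ref{sec:CC})
\item $Q$, $d$, $\mu$, $\lambda$: the half-planar quadrangulation, its distance,
measure and boundary path (Sect.~\ref{sec:Q})
\item $h=D(\xx,\cdot)-r$, and $\TT_r=\Pi^{-1}(U_r)$ (Sect.~\ref{sec:curve})
\item $\beta_r$, $\gamma_r$: the lengths of $\partial\HH$ covered by the hull on
each side of $\xx$ (Sect.~\ref{sec:curve})
\item $Z_r$, $\Lambda^{\bullet,r}$: the perimeter of the hull and the curve
tracing $\partial U_r$ (Sect.~\ref{sec:curve})
\end{itemize}

\section{Preliminaries}\label{sec:preli}

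\subsection{Curve-decorated spaces}\label{sec:GHPU}

Let $\M$ be the set of isometry classes of quadruples $(X,d,\mu,\eta)$, where
$(X,d)$ is a length space with compact closed balls, $\mu$ is a locally finite
measure on $X$ and $\eta:\R\to X$ is continuous. It is a Polish space for the
local Gromov--Hausdorff--Prokhorov--uniform topology \cite[Proposition 1.7]{GM}.
There is a similar space for compact metric spaces \cite[Proposition 1.3]{GM}, in
which the hull takes its values.

Suppose that $(X_n,d_n,\mu_n,\eta_n)\to(X,d,\mu,\eta)$ in $\M$. By
\cite[Proposition 1.9]{GM}, all these spaces can be embedded isometrically in one
metric space $E$ with compact closed balls, in such a way that the following
holds. Every point of $X$ is a limit of points $x_n\in X_n$. Every bounded
sequence $x_n\in X_n$ has a subsequence converging to a point of $X$. Finally,
$\mu_n\to\mu$ vaguely and $\eta_n\to\eta$ uniformly on compact sets.

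\subsection{The Brownian snake}

A snake trajectory $\omega=(W_s)_{0\le s\le\sigma}$ is a family of paths
$W_s:[0,\zeta_s]\to\R$ that describes a labeled compact $\R$-tree. The tree is
coded by $(\zeta_s)$, and $W_s$ lists the labels along the ancestral line of the
point visited at time $s$. We write $\wh W_s=W_s(\zeta_s)$ and
$W_*=\min_s\wh W_s$. Under the excursion measure $\N_x$, the process $\zeta$ is an
It\^o excursion normalized by $\N_x(\max\zeta>\ve)=1/(2\ve)$, and the labels form
a Brownian motion indexed by the tree and started from $x$. We have
$\N_x(W_*\le y)=\frac32(x-y)^{-2}$ for $y<x$. See \cite{ALG,Zurich} for details.

Let $x>r>0$, and let $\tau_r(W_s)\in[0,\infty]$ be the first hitting time of $r$
by $W_s$. The exit local time
\begin{equation}\label{eq:exit}
L^r_t=\lim_{\ve\to0}\ve^{-2}\int_0^t
\mathbf 1_{\{\tau_r(W_s)=\infty,\ \wh W_s<r+\ve\}}\,\dd s
\end{equation}
exists uniformly in $t$, $\N_x$ a.e.\ \cite[Proposition 34]{Disks}. It is
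continuous, and the support of $\dd L^r$ is $\{s:\tau_r(W_s)=\zeta_s\}$. The first
moment formula for the snake \cite[Chapter IV]{Zurich} and the Green function of
Brownian motion killed at $r$ give
\begin{equation}\label{eq:moment}
\N_x\Big(\int_0^\sigma\mathbf 1_{\{\tau_r(W_s)=\infty,\ \wh W_s<r+\ve\}}\,\dd s\Big)
=\int_0^\ve 2\big(y\wedge(x-r)\big)\,\dd y\le\ve^2 .
\end{equation}

The \emph{truncation} of $\omega$ is obtained by cutting each ancestral line where
its label first equals $r$. The subtrees that are cut off are the
\emph{excursions}. By \eqref{eq:exit}, $L^r$ is constant during each excursion
and, up to the time change that removes the excursions, it is a function of the
truncation. Under $\N_x(\cdot\cap\{W_*>0\})$ and given the truncation, the
excursions, each marked with its value of $L^r$, form a Poisson measure with
intensity
\[
\mathbf 1_{[0,L^r_\sigma]}(u)\,\dd u\;\N_r(\dd\omega\cap\{W_*>0\}).
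\]
This is the special Markov property \cite[Appendix]{subor}, after conditioning on
the absence of excursions that reach $0$.

\subsection{The Caraceni--Curien construction}\label{sec:CC}

Let $(\rr_t)_{t\ge0}$ and $(\rr_{-t})_{t\ge0}$ be independent Bessel processes of
dimension five started from $0$. Given $\rr$, let $\sum_i\delta_{(t_i,\omega^i)}$
be a Poisson measure with intensity
$2\,\dd t\,\N_{\sqrt3\rr_t}(\dd\omega\cap\{W_*>0\})$. Graft the tree of each
$\omega^i$ at the point $t_i$ of the line $\R$, and give each $t\in\R$ the label
$\sqrt3\,\rr_t$. This produces a tree $\TT$ with continuous labels
$(\ell_a)_{a\in\TT}$. Visiting the grafted trees in the order of the $t_i$
defines a continuous exploration $\ee:\R\to\TT$, which is onto and satisfies
$\ee_0=0$. We set $Y_s=\ell_{\ee_s}$ and $Y_\infty=+\infty$, and we regard time as
running on the circle $\R\cup\{\infty\}$. For $a,a'\in\TT$, let
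\begin{equation}\label{eq:D}
D^\circ(a,a')=\ell_a+\ell_{a'}-2\max_J\,\min_{s\in J}Y_s,
\qquad
D(a,a')=\inf\sum_{j=1}^pD^\circ(a_{j-1},a_j).
\end{equation}
The maximum is over the closed arcs $J$ of the circle that join a visit of $a$ to
a visit of $a'$. The infimum is over the finite chains $a=a_0,\dots,a_p=a'$ in
$\TT$. Let $\HH=\TT/\{D=0\}$, with projection $\Pi$. Let $V$ be the image of
Lebesgue measure under $\Pi\circ\ee$, let $\Lambda(t)=\Pi(t)$ for $t\in\R$, and
let $\xx=\Lambda(0)$. A \emph{Brownian half-plane} is a random element of $\M$
distributed as $(\HH,D,V,\Lambda)$.

This construction comes from \cite{CC}, and by \cite[Section 7]{Repre} it gives
the same space as the construction of \cite{BMR,GM}. We use the following standard
properties, for which we refer to these four papers. They are also recalled as
background in \cite[Section 3.1]{LR}.
\begin{itemize}
\item[(H1)] Almost surely, $Y_s\to\infty$ as $|s|\to\infty$, the map $\Pi$ is
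continuous, $D(\xx,\Pi(a))=\ell_a$ for all $a$, and $D(a,a')=0$ only if
$D^\circ(a,a')=0$. The space $\HH$ is geodesic, and there is a homeomorphism from
$\HH$ onto $\R\times\R_+$ that sends $\Lambda(t)$ to $(t,0)$ for every $t$.
\item[(H2)] For $s\in\R$ and $\theta>0$, both $(\HH,D,V,\Lambda(s+\cdot))$ and
$(\HH,\theta D,\theta^4V,\Lambda(\theta^{-2}\,\cdot))$ are Brownian half-planes.
\item[(H3)] Almost surely, the restriction of $\ve^{-2}V$ to
$\{D(\cdot,\partial\HH)<\ve\}$ converges vaguely to $\Lambda_*\Leb$ as $\ve\to0$.
Here $\partial\HH=\Lambda(\R)$.
\end{itemize}
Property (H3) is \cite[Theorem 9]{Repre}, which is stated for the disk and
carries over by the local coupling of \cite[Proposition 4.2]{GM}. Note that $V$
has full support and that $\Pi$ is proper, hence closed.

\subsection{The half-planar quadrangulation}\label{sec:Q}

Let $Q$ be the uniform infinite half-planar quadrangulation with a simple
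boundary, with edges viewed as segments of length $1$. It is locally finite and
one-ended. Let $d$ be its graph distance, let $\mu$ give each vertex a mass equal
to its degree, and let $\lambda:\R\to Q$ trace the boundary at unit speed, with
$\rho=\lambda(0)$ the root vertex. We use two facts.
\begin{itemize}
\item[(Q1)] \cite[Theorem 1.12]{GM} There are constants
$\kappa_1,\kappa_2,\kappa_3>0$ such that
\[
\big(Q,\ \kappa_1n^{-1/4}d,\ \kappa_2n^{-1}\mu,\ \lambda(\kappa_3n^{1/2}\,\cdot)\big)
\]
converges in distribution in $\M$ to the Brownian half-plane as $n\to\infty$.
\item[(Q2)] \cite[Section 2.3]{AC} \emph{Peeling} a given boundary edge means
removing the inner face incident to it, together with the finite regions that this
face separates from infinity. A boundary segment containing the edge is thereby
replaced by a path made of sides of the face. Given what has been removed, the
remaining map, rooted at any specified boundary edge, is distributed as $Q$.
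\end{itemize}

\section{Continuous and discrete hulls}\label{sec:hulls}

\subsection{The boundary curve of a hull}\label{sec:curve}

Fix $r>0$ and set $h=D(\xx,\cdot)-r$. By (H1), the open set $\{h>0\}$ has exactly
one unbounded component $U_r$. We write $\HH_r$ for its closure, $V_r$ for the
restriction of $V$ to $\HH_r$, and $B^\bullet_r=\HH\setminus U_r$. Set
\[
\beta_r=\sup\{t\ge0:\ell_{-t}\le r\},\qquad \gamma_r=\sup\{t\ge0:\ell_t\le r\}.
\]
We call a grafted tree \emph{outer} if $t_i\notin[-\beta_r,\gamma_r]$. Let $\TT_r$
be the union of the two components of $\{\ell>r\}$ that contain
$(-\infty,-\beta_r)$ and $(\gamma_r,\infty)$. Its boundary $\partial\TT_r$
consists of $-\beta_r$, $\gamma_r$ and the points of the outer trees where an
ancestral line first reaches the label $r$. Since $\ee$ is continuous and visits
$\TT_r$ at all times near $\infty$, connectedness gives:
\begin{equation}\label{eq:arc}
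\text{if $Y>r$ on an arc $J$ and $\ee$ visits $\TT_r$ during $J$, then $\ee$ stays
in $\TT_r$ during $J$.}
\end{equation}
By \eqref{eq:arc} and (H1), $\Pi$ never identifies a point of $\TT_r$ with a point
outside $\TT_r$. As $\Pi$ is closed, $\Pi(\TT_r)$ is therefore both open and
closed in $\{h>0\}$. It is the union of two unbounded connected sets, so
\begin{equation}\label{eq:U}
\Pi^{-1}(U_r)=\TT_r,\qquad \Pi(\partial\TT_r)=\partial U_r .
\end{equation}
In particular, $\Lambda(t)\in U_r$ if and only if $t\notin[-\beta_r,\gamma_r]$.

Let $s_-<0<s_+$ be the times when $-\beta_r$ and $\gamma_r$ are visited, and let
$\mathcal A$ be the arc that goes from $s_-$ to $s_+$ through $\infty$. The sum of
the measures $\dd L^r$ of the outer trees is an atomless measure $\dd L$ on
$\mathcal A$. For $s\in\mathcal A$, let $L(s)$ be the mass of the part of
$\mathcal A$ between $s_-$ and $s$. The \emph{perimeter} of the hull is
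$Z_r=L(s_+)$. We divide the coding of $\HH$ into three pieces:
\begin{itemize}\setlength{\itemsep}{0mm}
\item $\cc$ is the labeled segment $[-\beta_r,\gamma_r]$ with the trees grafted on it;
\item $\oo$ consists of the two remaining labeled half-lines, parametrized from
their endpoints, with the truncations of the outer trees;
\item $\mm$ is the point measure of the excursions of the outer trees, each marked
with its value of $L$.
\end{itemize}
Note that $Z_r$ is a function of $\oo$. The parts of a Bessel process before and
after a last passage time are independent, so $\cc$ is independent of $\oo$. The
special Markov property, applied to each outer tree, shows that
\begin{equation}\label{eq:M}
\text{given $(\cc,\oo)$, the measure $\mm$ is Poisson with intensity }
\mathbf 1_{[0,Z_r]}(u)\,\dd u\;\N_r(\dd\omega\cap\{W_*>0\}).
\end{equation}

\begin{lemma}\label{lem:curve}
Almost surely, $Z_r<\infty$ and the following holds.
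\begin{itemize}
\item[\rm(i)] The relation $\Lambda^{\bullet,r}(L(s))=\Pi(\ee_s)$, for all $s$ such
that $\ee_s\in\partial\TT_r$, defines a continuous injective path
$\Lambda^{\bullet,r}:[0,Z_r]\to\HH$ from $\Lambda(-\beta_r)$ to
$\Lambda(\gamma_r)$, with range $\partial U_r$.
\item[\rm(ii)] Along a deterministic sequence $\ve\to0$, the restriction of
$\ve^{-2}V$ to $U_r\cap\{h<\ve\}$ converges weakly to
$(\Lambda^{\bullet,r})_*\Leb$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the measures
$\nu_\ve(\dd s)=\ve^{-2}\mathbf 1_{\{\ee_s\in\TT_r,\,Y_s<r+\ve\}}\dd s$, and fix
$\delta>0$. On the line, labels outside $(-\beta_r-\delta,\gamma_r+\delta)$ are at
least $r+2\alpha$ for some $\alpha>0$. As $Y$ is continuous and tends to
infinity, only finitely many trees grafted there have a label below $r+\alpha$,
and \eqref{eq:exit} applies to each of them. By \eqref{eq:moment}, the other outer
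trees contribute at most $4\delta$ to the expected mass of $\nu_\ve$, and by
Fatou's lemma the same is true for $\dd L$. Hence $Z_r<\infty$, and
$\nu_\ve\to\dd L$ weakly in probability, thus almost surely along a sequence. By
\eqref{eq:U}, taking images under $\Pi\circ\ee$ gives (ii) once (i) is proved.

The set $F=\{s:\ee_s\in\partial\TT_r\}$ is compact. It is the union of
$\{s_-,s_+\}$ and of the support of $\dd L$, so $L$ maps it continuously onto
$[0,Z_r]$. By \eqref{eq:U} and (H1), assertion (i) reduces to the following: for
$s,t\in F$,
\begin{equation}\label{eq:iff}
D^\circ(\ee_s,\ee_t)=0\iff L(s)=L(t).
\end{equation}
Suppose that $L(s)=L(t)$. The open subarc of $\mathcal A$ between $s$ and $t$ then
misses $F$. During this subarc, $\ee$ stays either in $\TT_r$, where labels exceed
$r$, or among the descendants of a single point of $\partial\TT_r$, in which case
$\ee_s=\ee_t$. In both cases $D^\circ(\ee_s,\ee_t)=0$.

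Suppose now that $L(s)<L(t)$. Since $\N_r(0<W_*<r)=\infty$, it follows from
\eqref{eq:M} that some excursion with a label below $r$ has its mark in
$(L(s),L(t))$. By \eqref{eq:exit}, $L$ has the same value at all visits of a given
point of $\partial\TT_r$. So every arc joining a visit of $\ee_s$ to a visit of
$\ee_t$ contains either this excursion or the time $0$, and
$D^\circ(\ee_s,\ee_t)>0$.
\end{proof}

As in \cite{LR}, the boundary curve $\Lambda^r:\R\to\HH_r$ is defined by
\[
\Lambda^r(-t)=\Lambda(-\beta_r-t),\quad
\Lambda^r(Z_r+t)=\Lambda(\gamma_r+t)\quad(t\ge0),\qquad
\Lambda^r=\Lambda^{\bullet,r}\ \text{ on }[0,Z_r].
\]

\subsection{The intrinsic metric at a fixed radius}

For $x,y\in U_r$, let $D_r(x,y)$ be the infimum of the lengths of the paths from
$x$ to $y$ in $U_r$. We have $D_r(x,y)=D(x,y)$ when $D(x,y)<h(x)$, and $D_r$ is
finite because $U_r$ is connected. If $s<r$, then $\HH_r\subset U_s$, and
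$D_s\le D_r$ on $U_r$.

\begin{lemma}\label{lem:left}
Fix $r>0$. Almost surely, $V(\{h=0\})=0$ and $D_r(x,y)=\lim_{s\uparrow r}D_s(x,y)$
for all $x,y\in U_r$.
\end{lemma}

\begin{proof}
Let $x,y$ belong to the countable dense set $\Pi(\ee(\mathbb Q))$. The function
$s\mapsto D_s(x,y)$, taken to be infinite unless $x,y\in U_s$, is nondecreasing
and thus has countably many discontinuities. So, for all but countably many $r$,
the stated limit holds for all such pairs in $U_r$. It then holds for all pairs in
$U_r$, since the metrics $D_s$, $s\le r$, all coincide with $D$ on a fixed
neighborhood of any given point of $U_r$. Likewise, only countably many spheres
centered at $\xx$ have positive volume. By Fubini's theorem, the assertion of the
lemma has probability one for almost every $r$. By scaling, this probability does
not depend on $r$.
\end{proof}

\subsection{Discrete hulls}

The next lemma is the usual peeling by layers.

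\begin{lemma}\label{lem:disc}
For every integer $k\ge1$, there are random integers $b,c,z\ge0$ and a random
submap $Q'$ of $Q$, with graph distance $d'$ and boundary path $\lambda'$, such
that the following holds with $\pi=\lambda'([0,z])$.
\begin{itemize}\setlength{\itemsep}{0mm}
\item[\rm(i)] $(Q',\lambda')$ is distributed as $(Q,\lambda)$ and is independent of $z$.
\item[\rm(ii)] For $t\ge0$, $\lambda'(-t)=\lambda(-b-t)$ and
$\lambda'(z+t)=\lambda(c+t)$. No vertex $\lambda(j)$ with $-b\le j\le c$ belongs to
$Q'\setminus\pi$.
\item[\rm(iii)] Every vertex $u$ of $Q'$ satisfies $k\le d(\rho,u)-d'(u,\pi)\le k+1$.
\item[\rm(iv)] If vertices $u\in Q'$ and $v\in Q$ satisfy $d(u,v)<d'(u,\pi)$, then
$v\in Q'\setminus\pi$, $d'(u,v)=d(u,v)$, and $v$ has the same degree in $Q'$ as in $Q$.
\end{itemize}
\end{lemma}

\begin{proof}
Start with $Q'=Q$ and $b=c=z=0$, so that $\pi=\{\rho\}$. As long as
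$d(\rho,\pi)<k$, let $\lambda'(j)$ be the first vertex of $\pi$ at minimal
distance from $\rho$, and peel the edge $\lambda'([j,j+1])$ of $Q'$. The boundary
segment that gets replaced meets $\pi$, so its union with $\pi$ is a segment. Let
the new $\pi$ be what this union becomes after the replacement, and update
$\lambda',b,c,z$ accordingly.

By induction, three properties hold at all times: assertion (ii); every edge of
$Q$ incident to a vertex of $Q'\setminus\pi$ belongs to $Q'$; and every vertex of
$\pi$ is within distance $k+1$ of $\rho$. For the last two, note that the vertices
that lose an edge or enter $\pi$ at a given step, and remain in $Q'$, lie on the
peeled face, which has a vertex within distance $k-1$ of $\rho$. Only finitely
many faces have such a vertex, so the procedure stops.

The second property shows that a path started in $Q'$ cannot leave $Q'$ before it
hits $\pi$. This gives (iv). It also gives (iii), since $\rho\notin Q'\setminus\pi$
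and, at the end, all vertices of $\pi$ are at distance $k$ or $k+1$ from $\rho$.
Finally, it shows that at each step the shortest paths from $\rho$ to $\pi$ use
only removed edges. The choice of the next edge and the decision to stop thus
depend only on what has been removed, and (i) follows from (Q2).
\end{proof}

\section{The spatial Markov property}\label{sec:markov}

\subsection{The complement of the hull}

\begin{theorem}\label{th:peel}
Fix $r>0$. Almost surely, $D_r$ extends continuously to a metric on $\HH_r$, still
denoted by $D_r$. The space $(\HH_r,D_r,V_r,\Lambda^r)$ is a Brownian half-plane,
and it is independent of $Z_r$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:disc} with $k=\lceil rn^{1/4}/\kappa_1\rceil$, and rescale
distances, masses and boundary lengths as in (Q1). We mark the rescaled objects
with an index $n$. Both $Q_n$ and $Q'_n$ converge in distribution, so the laws of
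$(Q_n,Q'_n,b_n,c_n,z_n)$ are tight in $\M^2\times[0,\infty]^3$. Along a
subsequence, Skorokhod's theorem lets us assume that, almost surely,
\[
(Q_n,Q'_n,b_n,c_n,z_n)\longrightarrow(\HH,\HH',b,c,z).
\]
Here $(\HH,D,V,\Lambda)$ and $(\HH',D',V',\Lambda')$ are Brownian half-planes,
$\HH'$ is independent of $z$, and $b,c,z$ now denote limits in $[0,\infty]$. By
sampling from conditional laws on a larger probability space, we may also assume
that the maps $Q'_n\subset Q_n$ themselves, and a coding of $\HH$ as in
Section \ref{sec:CC}, are defined there.

It suffices to prove that, almost surely, $z=Z_r$ and there is a homeomorphism
$\iota:\HH'\to\HH_r$ that carries $V'$ to $V_r$, $\Lambda'$ to $\Lambda^r$, and
$D'$ to an extension of $D_r$. We fix an outcome outside a null set. Since we only
need the existence of $\iota$, the embeddings and subsequences below may depend on
this outcome.

\step{Step 1. The limit of the inclusion maps.}
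As in Section \ref{sec:GHPU}, embed $\HH$ and the $Q_n$ in a space $E$, and embed
$\HH'$ and the $Q'_n$ in a space $E'$. A vertex of $Q'_n$ is then a point of both
$E$ and $E'$. Take a dense sequence $(x^j)$ in $\HH'$, and vertices
$x^j_n\in Q'_n$ that converge to $x^j$ in $E'$. Since $d_n\le d'_n$ and
$d_n(\rho,\lambda'_n(0))\to r$, each sequence $(x^j_n)_n$ is bounded in $E$. After
a diagonal extraction, it converges to a point $\iota(x^j)\in\HH$. Using
$d_n\le d'_n$ again, we see that $\iota$ extends to a $1$-Lipschitz map
$\HH'\to\HH$, and that
\begin{equation}\label{eq:iota}
\text{if vertices $x_n\in Q'_n$ converge to $x$ in $E'$, then they converge to
$\iota(x)$ in $E$.}
\end{equation}
From \eqref{eq:iota} and $\mu'_n\le\mu_n$, we get $\iota_*V'\le V$.

Let us check that $z<\infty$. By Lemma \ref{lem:disc}(iii), $h\circ\iota$ vanishes
on $\Lambda'([0,z))$. So $\iota$ maps the $1$-neighborhood of this set into the
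ball $\{h\le1\}$, and this neighborhood has finite volume. On the other hand, the
unit balls centered at $\Lambda'(j)$, $j\ge1$, go to infinity. Their volumes are
positive and identically distributed by (H2), so almost surely they do not tend to
$0$. Hence the $1$-neighborhood of $\Lambda'(\R_+)$ has infinite volume, and
$z<\infty$.

\step{Step 2. The range of $\iota$.}
Set $S=\Lambda'([0,z])$, $U'=\HH'\setminus S$ and $g=D'(\cdot,S)$. The paths
$\pi_n$ converge to $S$ in $E'$, so Lemma \ref{lem:disc}(iii) gives
\begin{equation}\label{eq:hg}
h\circ\iota=g .
\end{equation}
In particular, $\iota$ is proper and its range is closed.

Let $x\in U'$ and $y\in\HH$ satisfy $D(\iota(x),y)<g(x)$. By
Lemma \ref{lem:disc}(iv), any vertices $y_n\in Q_n$ that converge to $y$
eventually belong to $Q'_n\setminus\pi_n$, have the same mass under $\mu_n$ and
$\mu'_n$, and are bounded in $E'$. By \eqref{eq:iota}, $y$ therefore has a
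preimage under $\iota$. Moreover, every preimage $y'$ satisfies
$D'(x,y')=D(\iota(x),y)$, as we see by applying Lemma \ref{lem:disc}(iv) to
vertices that approximate $x$ and $y'$. It follows that the restriction of $\iota$
to $U'$ is injective, open and locally isometric, and that $\iota_*V'=V$ on
$\iota(U')$.

By \eqref{eq:hg}, the set $\iota(U')=\iota(\HH')\cap\{h>0\}$ is closed in
$\{h>0\}$ and unbounded. It is also open, and it is connected because $U'$ is a
half-plane with a boundary segment removed. Hence $\iota(U')=U_r$. Since $U'$ is
dense and $V(\{h=0\})=0$, we conclude that
\begin{equation}\label{eq:range}
\iota(U')=U_r,\qquad\iota(S)=\partial U_r,\qquad\iota(\HH')=\HH_r,\qquad
\iota_*V'=V_r .
\end{equation}

If $0<t<c$, then $\Lambda(t)$ is a limit of vertices outside
$Q'_n\setminus\pi_n$, by Lemma \ref{lem:disc}(ii). We saw above that this is
impossible for a point of $\iota(U')=U_r$. So $c\le\gamma_r<\infty$. Now
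Lemma \ref{lem:disc}(ii) gives $\iota(\Lambda'(z+t))=\Lambda(c+t)$ for $t\ge0$.
This point lies in $U_r$ when $t>0$, so $c=\gamma_r$. In the same way, $b=\beta_r$
and $\iota(\Lambda'(-t))=\Lambda(-\beta_r-t)$ for $t\ge0$.

\step{Step 3. Boundary lengths.}
Let $\Gamma$ be the restriction of $\iota\circ\Lambda'$ to $[0,z]$. Consider the
restriction of $\ve^{-2}V'$ to $\{g<\ve\}$. It is dominated by the measure in
(H3), it agrees with that measure near each point of $\Lambda'((0,z))$, and it
concentrates on $S$ as $\ve\to0$. So it converges weakly to
$\Lambda'_*(\Leb|_{[0,z]})$. By \eqref{eq:hg} and \eqref{eq:range}, its image
under $\iota$ is the measure in Lemma \ref{lem:curve}(ii). Therefore
\begin{equation}\label{eq:length}
\Gamma_*(\Leb|_{[0,z]})=(\Lambda^{\bullet,r})_*(\Leb|_{[0,Z_r]}).
\end{equation}
In particular, $z=Z_r$. The right-hand side has no atoms, so $\Gamma$ is not
constant on any nontrivial interval.

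\step{Step 4. Injectivity.}
Suppose that $\Gamma(s)=\Gamma(t)=y$ with $s<t$. Identify both $\HH$ and $\HH'$
with $\R\times\R_+$, as in (H1). The semicircle with diameter $\Lambda'([s,t])$
cuts $U'$ into an open half-disk $G$ and an unbounded connected set $G'$. Since
$\iota$ is injective on $U'$, the image of this semicircle is a Jordan curve
$\mathcal J\subset U_r\cup\{y\}$. The bounded component $\Delta$ of
$\R^2\setminus\mathcal J$ lies in the open half-plane.

The ball $\{h<0\}$ is connected, avoids $\mathcal J$, and contains the boundary
point $\xx\notin\Delta$. So it is disjoint from $\Delta$, and so is its closure
$\{h\le0\}$. Thus $y$ is the only zero of $h$ in $\Delta\cup\mathcal J$.

The set $U_r\setminus\mathcal J$ is the union of the connected sets $\iota(G)$ and
$\iota(G')$. It meets $\Delta$, because $U_r$ is open and meets
$\mathcal J=\partial\Delta$. The unbounded set $\iota(G')$ lies outside
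$\mathcal J$, so $\iota(G)\subset\Delta$. Taking closures, we get
$\Gamma([s,t])\subset\Delta\cup\mathcal J$. As $h\circ\Gamma=0$, this forces
$\Gamma=y$ on $[s,t]$, which contradicts Step 3.

Hence $\Gamma$ is injective, and by \eqref{eq:range} so is $\iota$. Being proper,
$\iota$ is a homeomorphism onto $\HH_r$. The map
$(\Lambda^{\bullet,r})^{-1}\circ\Gamma$ is a homeomorphism of $[0,Z_r]$ that fixes
$0$ and, by \eqref{eq:length}, preserves Lebesgue measure. So it is the identity.
Together with Step 2, this gives $\iota\circ\Lambda'=\Lambda^r$.

\step{Step 5. The metric.}
Let $x,y\in U'$ and $0<s<r$. We claim that
\[
D_s(\iota(x),\iota(y))\le D'(x,y)\le D_r(\iota(x),\iota(y)).
\]
For the first inequality, $\iota$ maps a geodesic from $x$ to $y$ to a path in
$\HH_r\subset U_s$ that is no longer. For the second, $\iota^{-1}$ is a local
isometry on $U_r$, so it preserves the length of every path in $U_r$. Letting
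$s\uparrow r$ and using Lemma \ref{lem:left}, we get
$D'(x,y)=D_r(\iota(x),\iota(y))$. Thus $D'(\iota^{-1}(\cdot),\iota^{-1}(\cdot))$
is a continuous metric on $\HH_r$ that extends $D_r$.
\end{proof}

\noindent{\it Remark.} The proof identifies every subsequential limit. So the
whole sequence $(Q_n,Q'_n,b_n,c_n,z_n)$ converges in distribution to
$(\HH,\HH_r,\beta_r,\gamma_r,Z_r)$.

\subsection{Independence}

We equip the hull with the same structure as in \cite{LR}. Let
$\kk_r=\TT\setminus\TT_r$, so that $B^\bullet_r=\Pi(\kk_r)$. For $a,a'\in\kk_r$,
define $D^\bullet_r(a,a')$ by the infimum in \eqref{eq:D}, restricted to chains in
$\kk_r$. Since $D\le D^\bullet_r\le D^\circ$, this induces a metric on
$B^\bullet_r$, by (H1). Let $V^\bullet_r$ be the restriction of $V$ to
$B^\bullet_r$. Let $\wh\Lambda^{\bullet,r}$ be the loop of duration
$\beta_r+Z_r+\gamma_r$ that follows $\Lambda$ backwards from time $0$ to time
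$-\beta_r$, then $\Lambda^{\bullet,r}$, and then $\Lambda$ backwards from time
$\gamma_r$ to time $0$.

\begin{theorem}\label{th:indep}
The spaces $(B^\bullet_r,D^\bullet_r,V^\bullet_r,\wh\Lambda^{\bullet,r})$ and
$(\HH_r,D_r,V_r,\Lambda^r)$ are independent.
\end{theorem}

\begin{proof}
We first check that the second space is a function of $\oo$. Consider a chain that
starts from $a\in\TT_r$ and satisfies $\sum_jD^\circ(a_{j-1},a_j)<\ell_a-r$. On
the arc realizing $D^\circ(a_{j-1},a_j)$, labels are at least
$\ell_{a_{j-1}}-D^\circ(a_{j-1},a_j)$. By induction, they exceed $r$ on all these
arcs, and by \eqref{eq:arc} these arcs visit only $\TT_r$. They are thus
unaffected by truncation, so $\oo$ determines $D(a,a')\wedge(\ell_a-r)$ for all
$a,a'\in\TT_r$. It therefore determines $U_r$, the lengths of paths in $U_r$, the
metric $D_r$ on $U_r$, and the measure $V_r$. By Theorem \ref{th:peel},
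$(\HH_r,D_r)$ is the completion of $(U_r,D_r)$, and $\Pi$ is recovered on
$\partial\TT_r$ by continuity. By Lemma \ref{lem:curve}(i), $\oo$ also determines
$\Lambda^r$.

Next, the hull is a function of $(\cc,Z_r,\mm)$. By \eqref{eq:iff}, we may
identify the points of $\partial\TT_r$ that have the same value of $L$ without
changing $D^\bullet_r$. This turns $\kk_r$ into a circle, made of
$[-\beta_r,\gamma_r]$ and of a segment $[0,Z_r]$ with constant label $r$, on which
the trees of $\cc$ and $\mm$ are grafted. The minimum of $Y$ over an arc joining
two points of $\kk_r$ does not change if we discard the times spent in $\TT_r$,
because an arc that visits $\TT_r$ also visits $\partial\TT_r$, where the label is
smaller. The remaining times explore the circle and its trees in cyclic order. So
$D^\bullet_r$ is given by \eqref{eq:D} applied to this labeled space, which is
built from $(\cc,Z_r,\mm)$. The measure $V^\bullet_r$ is the image of the volume
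of its trees, and $\wh\Lambda^{\bullet,r}$ is the image of the circle.

By \eqref{eq:M} and the independence of $\cc$ and $\oo$, the conditional law of
$(\cc,Z_r,\mm)$ given $\oo$ depends only on $Z_r$. Let $\Phi$ and $\Psi$ be bounded
measurable functions of the two decorated spaces. Then
$\E[\Psi(B^\bullet_r)\mid\oo]=\psi(Z_r)$ for some function $\psi$. Since $\HH_r$
is independent of $Z_r$ by Theorem \ref{th:peel}, we get
\[
\E\big[\Phi(\HH_r)\Psi(B^\bullet_r)\big]
=\E\big[\Phi(\HH_r)\psi(Z_r)\big]
=\E\big[\Phi(\HH_r)\big]\,\E\big[\Psi(B^\bullet_r)\big].\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\setlength{\itemsep}{0mm}

\bibitem{ALG} C.~Abraham, J.-F.~Le Gall, Excursion theory for Brownian motion
indexed by the Brownian tree. {\it J. Eur. Math. Soc.} 20 (2018), 2951--3016.

\bibitem{AC} O.~Angel, N.~Curien, Percolations on random maps I: half-plane
models. {\it Ann. Inst. H. Poincar\'e Probab. Stat.} 51 (2015), 405--431.

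\bibitem{BMR} E.~Baur, G.~Miermont, G.~Ray, Classification of scaling limits of
uniform quadrangulations with a boundary. {\it Ann. Probab.} 47 (2019), 3397--3477.

\bibitem{CC} A.~Caraceni, N.~Curien, Geometry of the uniform infinite half-planar
quadrangulation. {\it Random Structures Algorithms} 52 (2018), 454--494.

\bibitem{GM} E.~Gwynne, J.~Miller, Scaling limit of the uniform infinite
half-plane quadrangulation in the Gromov--Hausdorff--Prokhorov--uniform topology.
{\it Electron. J. Probab.} 22 (2017), no.~84.

\bibitem{SAW} E.~Gwynne, J.~Miller, Convergence of the self-avoiding walk on
random quadrangulations to SLE$_{8/3}$ on $\sqrt{8/3}$-Liouville quantum gravity.
{\it Ann. Sci. \'Ec. Norm. Sup\'er.} 54 (2021), 305--405.

\bibitem{Zurich} J.-F.~Le Gall, {\it Spatial Branching Processes, Random Snakes
and Partial Differential Equations.} Birkh\"auser, 1999.

\bibitem{subor} J.-F.~Le Gall, Subordination of trees and the Brownian map.
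{\it Probab. Theory Related Fields} 171 (2018), 819--864.

\bibitem{Disks} J.-F.~Le Gall, Brownian disks and the Brownian snake.
{\it Ann. Inst. H. Poincar\'e Probab. Stat.} 55 (2019), 237--313.

\bibitem{Repre} J.-F.~Le Gall, The Brownian disk viewed from a boundary point.
{\it Ann. Inst. H. Poincar\'e Probab. Stat.} 58 (2022), 1091--1119.

\bibitem{LMD} J.-F.~Le Gall, A.~Metz-Donnadieu, Drilling holes in the Brownian
disk: the Brownian annulus. arXiv:2407.13544.

\bibitem{spine} J.-F.~Le Gall, A.~Riera, Spine representations for non-compact
models of random geometry. {\it Probab. Theory Related Fields} 181 (2021), 571--645.

\bibitem{LRdisk} J.-F.~Le Gall, A.~Riera, Spatial Markov property in Brownian
disks. arXiv:2302.01138.

\bibitem{LR} J.-F.~Le Gall, A.~Riera, Peeling the Brownian half-plane.
arXiv:2404.18489.

\bibitem{MS} J.~Miller, S.~Sheffield, An axiomatic characterization of the
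Brownian map. {\it J. \'Ec. polytech. Math.} 8 (2021), 609--731.

\bibitem{MR} M.~Mourichoux, A.~Riera, Scaling limits for peeling explorations of
the Brownian half-plane. arXiv:2610.28445.

\end{thebibliography}

\end{document}
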